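\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\G}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\T}{\mathsf T}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\cL}{\mathcal L}
\newcommand{\scal}{\operatorname{scal}}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp bounds for the number of homogeneous Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\ell\geq2$, we construct compact homogeneous spaces with $\ell$ pairwise inequivalent isotropy summands whose Einstein equations have exactly $D_{\ell-1}$ complex solutions, where $D_{\ell-1}$ is the central Delannoy number. The known upper bound is therefore sharp, which answers a question of Bettiol and Friedman. We then count Riemannian Einstein metrics up to isometry on the full flag manifolds of classical type, and prove that their number grows at least exponentially with the rank. In type $\mathrm A$, we prove an exponential upper bound, at any fixed bi-Lipschitz resolution, for Einstein metrics that satisfy the triangle inequalities.
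\end{abstract}

\maketitle

\section{Introduction}

Invariant Einstein metrics on a compact homogeneous space are the positive solutions of an algebraic system, and toric geometry bounds how many of them can be isolated. This paper asks how close such bounds are to the truth, both for complex solutions and for isometry classes of Riemannian ones.

Let $\G/\HH$ be a compact homogeneous space whose isotropy representation $\mathfrak m_1\oplus\dots\oplus\mathfrak m_\ell$ has pairwise inequivalent irreducible summands, and fix a bi-invariant metric $Q$ on $\G$. The invariant metric $\sum_i x_i\,Q|_{\mathfrak m_i}$ has Einstein constant $\lambda=1$ exactly when
\begin{equation}\label{eq:system}
r_i(\x):=\frac{b_i}{2x_i}-\frac1{4d_i}\sum_{j,k}L_{ijk}\frac{2x_k^2-x_i^2}{x_ix_jx_k}=1,\qquad 1\le i\le \ell .
\end{equation}
Here $d_i=\dim\mathfrak m_i$, the Killing form equals $-b_iQ$ on $\mathfrak m_i$, and the $L_{ijk}$ are the structure constants. By Graev \cite{graev} and Bettiol--Friedman \cite{BF}, the number of isolated solutions in $(\CC^*)^\ell$ is at most the central Delannoy number
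\[
D_{\ell-1}=\sum_{k=0}^{\ell-1}2^k\binom{\ell-1}{k}^2 .
\]
Bettiol and Friedman showed that this bound is attained for generic values of the parameters. The parameters of an actual homogeneous space are very special, however, and their geometric examples have $\ell=2$. They predicted that examples exist for all $\ell\ge3$ and asked for a construction \cite[\S4.5]{BF}. Even the necessary condition that $L_{iik}>0$ for all $i\ne k$ is part of their question. Our first main result answers it.

\begin{mainthm}\label{thm:A}
For every $\ell\geq2$ there are infinitely many compact homogeneous spaces $\G/\HH$, with $\G$ connected and simple and with $\ell$ pairwise inequivalent irreducible isotropy summands, for which \eqref{eq:system} has exactly $D_{\ell-1}$ solutions in $(\CC^*)^\ell$, counted with multiplicity.
\end{mainthm}

These spaces are finite quotients of quaternionic flag manifolds, and their structure constants are expressed by Gauss sums. Enlarging the isotropy group by a finite group in order to merge summands is an idea of Wang and Ziller \cite{WZ}.

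For geometry, the relevant count is that of Riemannian Einstein metrics \emph{up to isometry}. The standard test case is the full flag manifold $\G/\T$, where $\T$ is a maximal torus. Here a large number of solutions says little about the number of isometry classes, because the Weyl group has superexponential order. For instance, the $N!/2+N+1$ solutions found by Arvanitoyeorgos \cite{arva} on $\mathsf{SU}(N)/\T$ form only three classes. Further families were found by Sakane \cite{sakane}. Numerical computations \cite{GM,BF} give $2,4,12,35$ classes for $N=3,4,5,6$. Our second main result shows that exponential growth persists.

\begin{mainthm}\label{thm:B}
There is a constant $c>1$ with the following property. If $\G$ is a compact simple Lie group of sufficiently large rank, then $\G/\T$ admits at least $c^{\operatorname{rank}\G}$ pairwise non-isometric invariant Einstein metrics with $\lambda=1$. Each is a nondegenerate, hence isolated, solution of \eqref{eq:system}.
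\end{mainthm}

For comparison, the lower bound of Chen, Nikonorov and Nikonorova \cite{CNN} for Ledger--Obata spaces is a partition number, which grows subexponentially. Our metrics are indexed by rooted trees of unbounded depth, and the main point is an estimate that is uniform in the depth and in the number of variables.

On $\mathsf{SU}(N)/\T$ we have $\ell=\binom N2$, so $D_{\ell-1}$ is exponential in $N^2$. Our third result indicates that the Riemannian count is exponential only in $N$. Write $x_{ij}$ for the variable of the root $\varepsilon_i-\varepsilon_j$. Call a metric \emph{triangular} if $x_{ij}\le x_{ik}+x_{kj}$ for all distinct $i,j,k$. All invariant K\"ahler metrics are triangular, as are the twelve Einstein metrics on $\mathsf{SU}(5)/\T$ in \cite[Table 4]{BF}. Call $\x$ and $\x'$ \emph{$\epsilon$-close} if, after a permutation of the indices, all ratios $x_{ij}/x'_{ij}$ lie between $(1+\epsilon)^{-1}$ and $1+\epsilon$.

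\begin{mainthm}\label{thm:C}
Let $0<\epsilon\le\frac12$. Let $E_\epsilon(N)$ be the largest size of a set of triangular Einstein metrics with $\lambda=1$ on $\mathsf{SU}(N)/\T$, no two of which are $\epsilon$-close. There are constants $c>1$ and $C_\epsilon$ such that $c^N\le E_\epsilon(N)\le C_\epsilon^N$ for all large $N$.
\end{mainthm}

We do not settle the Finiteness Conjecture of B\"ohm--Wang--Ziller \cite{BWZ}. In particular, Theorem~\ref{thm:C} does not bound the number of solutions that are close to one another, and it says nothing about non-triangular ones.

Section~\ref{sec:prelim} collects the equations we need. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:bkk}, \ref{sec:lower} and \ref{sec:upper}, respectively.

\subsection*{Notation}
We write $[N]=\{1,\dots,N\}$ and $\uu=(1/x_i)_i$. From now on $Q$ is the negative of the Killing form, so $b_i=1$. We set
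\[
\tau(a;b,c)=\frac{a^2-(b-c)^2}{bc}.
\]

\section{Homogeneous Einstein metrics}\label{sec:prelim}

\subsection{The principal $A$-determinant}
The scalar curvature is
\[
\scal(\x)=\sum_i\frac{d_i}{2x_i}-\frac14\sum_{i,j,k}L_{ijk}\frac{x_k}{x_ix_j}.
\]
Let $A$ be the set of exponents of all the monomials $x_k/(x_ix_j)$. The proper faces of its convex hull are indexed by pairs of disjoint nonempty index sets $S,T$. The face $F_{S,T}$ carries the monomials $x_s/(x_tx_{t'})$ with $s\in S$ and $t,t'\in T$; see \cite[\S3.2]{BF}.

For a Laurent polynomial $f$ supported in $A$, the principal $A$-determinant $E_A(f)$ is a polynomial in the coefficients of $f$. It vanishes if and only if $f$, or its restriction to some proper face, has a critical point in $(\CC^*)^\ell$; see \cite[Chap.~8 and 10]{GKZ}.

\begin{theorem}[Bettiol--Friedman {\cite[\S4.3--4.4]{BF}}]\label{thm:BF}
If $E_A(\scal)\ne0$ for $\G/\HH$, then \eqref{eq:system} has exactly $D_{\ell-1}$ solutions in $(\CC^*)^\ell$, counted with multiplicity.
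\end{theorem}

\subsection{Full flag manifolds}
On $\G/\T$ the summands are the root planes $\mathfrak m_\alpha$, and
\[
x_\alpha r_\alpha=\frac12-\frac14\sum_{\{\beta,\gamma\}}L_{\alpha\beta\gamma}\bigl(2-\tau(x_\alpha;x_\beta,x_\gamma)\bigr),
\]
where the sum is over unordered pairs of positive roots. The constant $L_{\alpha\beta\gamma}$ vanishes unless $\alpha=\pm\beta\pm\gamma$. Its nonzero value is $\frac1N$ for $\mathsf{SU}(N)$, $\frac1{2N-1}$ for $\mathsf{SO}(2N+1)$, and $\frac1{2N-2}$ for $\mathsf{SO}(2N)$. For $\mathsf{Sp}(N)$ it is $\frac1{N+1}$ if a long root is involved, and $\frac1{2N+2}$ otherwise. See \cite{sakane} or \cite[Table 2]{BF}.

We look for solutions with $x_{\varepsilon_i\pm\varepsilon_j}=x_{ij}$, and we write $x_{\varepsilon_i}=x_{i0}$ and $x_{2\varepsilon_i}=y_i$. Let $V=[N]\cup\{0\}$ in type $\mathrm B$, and $V=[N]$ otherwise. It is convenient to rescale so that $1/\lambda=4N,\ 4N-2,\ 4N+4,\ 4N-4$ in types $\mathrm A,\mathrm B,\mathrm C,\mathrm D$, respectively. The Einstein equations become
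\begin{equation}\label{eq:flag}
x_{ij}=\sum_{k\in V\setminus\{i,j\}}\tau(x_{ij};x_{ik},x_{jk})+R_{ij},\qquad i\ne j\in V,
\end{equation}
where, for $i,j\in[N]$,
\begin{equation}\label{eq:R}
\begin{aligned}
&(\mathrm A)\quad R_{ij}=4, &&(\mathrm B)\quad R_{ij}=2-\tfrac12\tau(x_{ij};x_{i0},x_{j0}),\quad R_{i0}=1,\\
&(\mathrm D)\quad R_{ij}=2,\qquad &&(\mathrm C)\quad R_{ij}=6-(y_i+y_j)/x_{ij}.
\end{aligned}
\end{equation}
In type $\mathrm C$ there are the additional equations
\begin{equation}\label{eq:long}
y_i=4+\mu_iy_i^2,\qquad \mu_i=\textstyle\sum_{j\ne i}x_{ij}^{-2}.
\end{equation}

\subsection{Isometries}
The next lemma follows from work of Onishchik \cite{oni}. We include a short proof.

\begin{lemma}\label{lem:isom}
If two invariant metrics on $\G/\T$ are isometric, then they differ by an automorphism of the root system.
\end{lemma}

\begin{proof}
Take $\G$ centerless. Let $\G'\supset\G$ be the identity component of the isometry group of an invariant metric, and let $\HH'$ be its isotropy group. The group $\HH'$ is connected, since $\G/\T$ is simply connected.

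For $Z\in\mathfrak t$, the invariant $2$-form $Q(Z,[\cdot,\cdot])$ is closed. It is also coclosed, since there are no nonzero invariant $1$-forms. Being harmonic, it is $\G'$-invariant. The square of the associated skew endomorphism acts on $\mathfrak m_\alpha$ by $-(\alpha(Z)/x_\alpha)^2$, and these numbers are distinct for generic $Z$. Thus $\HH'$ preserves every root plane, so it is a torus. It is a maximal torus, because $\chi(\G/\T)>0$. As $\G'$ acts effectively, it is centerless, and so $\operatorname{rank}\G'=b_2(\G/\T)=\operatorname{rank}\G$. Comparing dimensions gives $\G'=\G$.

An isometry between two invariant metrics may be assumed to fix the base point. It then normalizes $\G$ and $\T$, so its differential is induced by an automorphism of $\G$ that preserves $\T$.
\end{proof}

\section{Attaining the BKK bound}\label{sec:bkk}

Fix $e=\ell-1\ge1$ and a primitive $e$th root of unity $\zeta$. In this section the summands are indexed by $0,1,\dots,e$. We place the scalar curvatures of our spaces in an algebraic family, show by a degeneration that $E_A$ does not vanish identically on it, and then return to geometric values of the parameters.

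\subsection{The spaces}
Let $q\equiv1\pmod e$ be an odd prime power, and let $\chi$ be a character of $\FF_q^*$ of order $e$. Choose integers $m\ge2$ and $k\ge1$, and set $n=q^m$ and $N=n^2$. Equip $W=\FF_q^m\times\FF_q^m$ with the quadratic form $\rho(v,v')=v\cdot v'$. Let $\Omega_0\subset W$ be the set of nonzero isotropic vectors, and let $\Omega_a=\{\chi\circ\rho=\zeta^a\}$ for $a\in[e]$. Then $|\Omega_a|=(n-1)w_a$, where
\begin{equation}\label{eq:w}
w_0=\frac nq+1,\qquad w_1=\dots=w_e=\frac nq\cdot\frac{q-1}e,\qquad\text{so that}\quad n=w_0+ew_1-1 .
\end{equation}

Let $\Gamma$ be the permutation group of $W$ generated by the translations and by the similitudes of $\rho$ with multiplier in $\ker\chi$. By Witt's theorem, its orbits on unordered pairs are the sets $\{\{i,j\}:i-j\in\Omega_a\}$. Let $\Gamma$ permute the $N$ diagonal blocks of $\mathsf{Sp}(Nk)$, and put
\[
\G=\mathsf{Sp}(Nk),\qquad \HH=\mathsf{Sp}(k)^N\rtimes\Gamma .
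\]
Under $\mathsf{Sp}(k)^N$, the isotropy representation is the sum of the off-diagonal blocks $\mathfrak m_{ij}$, which are irreducible and pairwise inequivalent. Hence the $\ell$ modules $\mathfrak m_a=\sum_{i-j\in\Omega_a}\mathfrak m_{ij}$ are irreducible and pairwise inequivalent under $\HH$.

\subsection{Scalar curvature}
Given $\theta\in\CC^{e-1}$, let $O$ be the linear map of $\CC^\ell$ that fixes $(1,0,\dots,0)$ and $(1,\dots,1)$ and multiplies $(0,\zeta^j,\zeta^{2j},\dots,\zeta^{ej})$ by $\theta_j$, for $0<j<e$. Put
\[
X=\sum_{a=0}^e w_ax_a,\qquad U_1=\sum_{a=0}^e w_au_a,\qquad U_2=\sum_{a=0}^e w_au_a^2 .
\]
For arbitrary complex $\beta,w_0,w_1,\theta$, with $w_1=\dots=w_e$ and $n=w_0+ew_1-1$, define
\begin{equation}\label{eq:f}
f=\beta U_1+XU_2-XU_1^2-nw_1\sum_{a=1}^e\bigl((O\x)_a(O\uu)_a^2-u_a\bigr).
\end{equation}
This Laurent polynomial is supported in $A$. Fix a nontrivial additive character $\psi$ of $\FF_q$, and let $g(\cdot)$ denote the corresponding Gauss sum.

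\begin{lemma}\label{lem:scal}
Up to a positive factor, the scalar curvature of $\G/\HH$ is \eqref{eq:f} with the weights \eqref{eq:w}, with $\beta=2n^2+n+2+2/k$, and with $\theta_j=g(\chi^j)^2/q$.
\end{lemma}

\begin{proof}
We have $\dim\mathfrak m_{ij}=4k^2$. The only nonzero structure constants are those of the triples $(\mathfrak m_{ij},\mathfrak m_{il},\mathfrak m_{jl})$, and they equal $2k^3/(Nk+1)$. This is \cite[Table 1, row 3]{BF} for $N=3$, and follows in general by rescaling the Killing form. Therefore $\scal$ is a positive multiple of
\begin{equation}\label{eq:sp}
\Bigl(2N+\frac2k\Bigr)\sum_{i\ne j}u_{ij}-\sum_{i,j,l\text{ distinct}}x_{ij}u_{il}u_{jl}.
\end{equation}
The first sum is $n^2(n-1)U_1$. Regard $\x$ and $\uu$ as even functions on $W$ that vanish at the origin. The second sum is then $\sum_{\xi\in W}\hat x(\xi)\hat u(\xi)^2$, and $\hat x(0)=(n-1)X$.

Away from the origin we have $\x=\varphi\circ\rho$, where $\varphi(t)=\sum_{s\in\FF_q}\varphi_s\psi(st)$ equals $x_0$ at $0$ and equals $x_a$ on $\{\chi=\zeta^a\}$. For $s\ne0$, summing first over one factor of $W$ gives
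\[
\sum_{v\in W}\psi(s\rho(v)+v\cdot\xi)=n\,\psi(-\rho(\xi)/s).
\]
Since $n\varphi_0+x_0=X$, it follows for $\xi\ne0$ that
\[
\hat x(\xi)=n\tilde\varphi(\rho(\xi))-X,\qquad \tilde\varphi(t)=\varphi_0+\sum_{s\ne0}\varphi_s\psi(-t/s).
\]
The map $\varphi\mapsto\tilde\varphi$ fixes $1$ and $\delta_0$. It sends $\chi^j$ to $\theta_j\chi^{-j}$, because $g(\chi^j)g(\chi^{-j})=\chi^j(-1)q$. So it agrees with $O$ up to the permutation of the classes induced by $t\mapsto1/t$. Consequently the second sum in \eqref{eq:sp} is
\[
(n-1)^3XU_1^2+(n-1)\sum_{a=0}^e w_a\bigl(n(O\x)_a-X\bigr)\bigl(n(O\uu)_a-U_1\bigr)^2 .
\]
As $\theta_j\theta_{e-j}=1$, the map $O$ preserves the bilinear form $\sum_aw_ax_ax_a'$. Using this and $\sum_a w_a=n+1$, the expression above expands to
\[
n^2(n-1)\Bigl(n\sum_{a=0}^e w_a(O\x)_a(O\uu)_a^2-2(n+1)U_1-XU_2+XU_1^2\Bigr).
\]
Substituting into \eqref{eq:sp} and noting that $(O\x)_0=x_0$ proves the lemma.
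\end{proof}

\subsection{A degeneration}
For $s\in\CC^*$, let $\theta(s)=(s^{2j-e})_{0<j<e}$.

\begin{proposition}\label{prop:generic}
$E_A(f)$ does not vanish identically as a function of $(\beta,w_0,w_1,s)$, where $\theta=\theta(s)$.
\end{proposition}

\begin{proof}
Evaluate $f$ at the parameters $(\epsilon\beta,\epsilon\omega,\epsilon,\exp(\epsilon\kappa))$ and let $\epsilon\to0$. Then $n\to-1$, and $O=I+\epsilon\kappa K$ to first order. Here
\[
K_{ab}=\frac1e\sum_{j=1}^{e-1}(2j-e)\zeta^{j(a-b)}=\frac{\zeta^a+\zeta^b}{\zeta^a-\zeta^b}\qquad\text{for }a\ne b\in[e],
\]
and all other entries of $K$ are zero. Since $\sum_a(K\uu)_a=0$, we find that $f/\epsilon^2$ converges to
\[
f_0=\beta U_1+XU_2+\kappa\sum_{a,b}K_{ab}u_a^2x_b ,
\]
where $X,U_1,U_2$ now carry the weights $(\omega,1,\dots,1)$. It suffices to prove that $E_A(f_0)\ne0$ for generic $(\beta,\omega,\kappa)$.

The restriction of $f_0$ to $F_{S,T}$ has the form $\sum_{a\in T,\,b\in S}M_{ab}u_a^2x_b$. A critical point in the torus gives nonzero vectors in both the left and the right kernel of the $T\times S$ matrix $M$, so $M$ cannot have full rank. But for $\kappa=1$ and $\omega=2$ we have
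\[
M_{ab}=\frac{2}{1-\bar\eta_a\eta_b},\qquad \eta_0=0,\quad \eta_a=\zeta^a\ \text{ for }a\in[e].
\]
All minors of this matrix are nonzero, by Cauchy's determinant formula. Hence $M$ has full rank for generic parameters.

It remains to treat $f_0$ itself. Suppose it has a critical point in the torus for generic parameters. Then some component of the variety of pairs (critical point, parameters) dominates $\CC^3$. At a general point of this component, the projection to $\CC^3$ is a submersion and $\beta\omega\ne0$. By Euler's identity, $f_0$ vanishes on the component. Its derivatives with respect to $\beta,\kappa,\omega$ therefore vanish at that point. The first two, together with $f_0=0$, give $XU_2=0$. The equations $\partial_\omega f_0=0$ and $x_0\partial_{x_0}f_0=0$ read
\[
\beta u_0+x_0U_2+Xu_0^2=0,\qquad -\beta u_0+x_0U_2-2Xu_0^2=0 .
\]
Their sum is $2x_0U_2=Xu_0^2$. Thus $X=U_2=0$, and then $\beta u_0=0$, a contradiction.
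\end{proof}

\subsection{Gauss sums}
Fix an odd prime $p\equiv1\pmod e$. We use three classical facts; see \cite[Chap.~8, 11 and 14]{IR}.
\begin{itemize}
\item Gauss sums of nontrivial characters of $\FF_p^*$ have absolute value $\sqrt p$.
\item (Stickelberger) There are a valuation $v$ of $\overline{\mathbb Q}$ with $v(p)=1$ and a character $\chi_0$ of $\FF_p^*$ of order $e$ such that $v(g(\chi_0^j))=j/e$ for $0<j<e$.
\item (Hasse--Davenport) If $q=p^h$, and $\chi$ and $\psi$ are lifted from $\chi_0$ and the additive character of $\FF_p$ by the norm and the trace, then $-g(\chi^j)=(-g(\chi_0^j))^h$.
\end{itemize}
With these choices $\theta_j=\vartheta_j^h$, where $\vartheta_j=g(\chi_0^j)^2/p$ satisfies $|\vartheta_j|=1$ and $v(\vartheta_j)=(2j-e)/e$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Substitute $w_0=\nu+1$ and $w_1=\nu(q-1)/e$, and view $E_A(f)$ as a polynomial $\Delta(\beta,\nu,q,\theta)$. This substitution is dominant. By Proposition~\ref{prop:generic}, some monomial in $\beta,\nu$ has a coefficient
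\[
\Delta_0(q,\theta)=\sum_\mu c_\mu\, q^{\mu_0}\prod_j\theta_j^{\mu_j}\qquad\text{with}\qquad \Delta_0(q,\theta(s))\not\equiv0 .
\]

For $q=p^h$, the value of $\Delta_0$ is $\sum_\mu c_\mu\Lambda_\mu^h$, where $\Lambda_\mu=p^{\mu_0}\prod_j\vartheta_j^{\mu_j}$. Suppose this vanishes for all $h\geq 1$. By the Vandermonde determinant, the $c_\mu$ then sum to zero over each level set of $\mu\mapsto\Lambda_\mu$. The absolute value and the valuation of $\Lambda_\mu$ determine $\mu_0$ and $\sum_j\mu_j(2j-e)$. Hence $\Delta_0(q,\theta(s))\equiv0$, a contradiction.

Fix $h$ for which $\Delta_0\ne0$. Then $\Delta$ is a nonzero polynomial in $(\beta,\nu)$. It remains a nonzero polynomial in $\beta$ when $\nu=q^{m-1}$ with $m$ large. It is then nonzero at $\beta=2n^2+n+2+2/k$ for all large $k$. Lemma~\ref{lem:scal} and Theorem~\ref{thm:BF} finish the proof.
\end{proof}

\section{Einstein metrics on full flag manifolds}\label{sec:lower}

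In this section $n_0$ is a large absolute constant. The constants $C$, and those implied by $O(\cdot)$, do not depend on $n_0$ or on any other data.

\subsection{Hierarchies}
A \emph{hierarchy} on a set of $n\ge n_0$ points is defined recursively. It consists of:
\begin{enumerate}
\item a partition of the set into two \emph{halves}, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$;
\item a partition of each half into \emph{cells}, at least one of which is a singleton, such that every non-singleton cell has size between $n_0$ and $n^{1/5}$;
\item a hierarchy on each non-singleton cell.
\end{enumerate}
The \emph{nodes} are the whole set and the non-singleton cells at all depths. Sizes grow at least like fifth powers along a chain of nodes. Hence, for each point $i$ and each $\sigma\ge\frac12$,
\begin{equation}\label{eq:chain}
\textstyle\sum_{w\ni i}|w|^{-\sigma}=O(n_0^{-\sigma}),
\end{equation}
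where $w$ runs over the nodes containing $i$.

Fix a hierarchy on $V$. We say that a pair $\{i,j\}$ \emph{belongs} to the smallest node containing it, and we denote the size of that node by $n_{ij}$. Our approximate solution is
\[
x^0_{ij}=\begin{cases}5n_{ij}/9&\text{if $i,j$ lie in the same half of that node},\\ 5n_{ij}/3&\text{otherwise.}\end{cases}
\]
On a single node, this is the limiting shape of the two-block Einstein metric on $\mathsf{SU}(2m)/\T$; cf.~\cite{sakane}. For complex symmetric arrays $\z=(z_{ij})_{i\ne j}$, define
\[
\|\z\|=\max\bigl\{\,n_{ij}^{-1/4}|z_{ij}|,\ \ n_{ij}^{1/4}|z_{ij}-z_{i'j'}|\,\bigr\}.
\]
Here $i'$ and $j'$ range over the cells of $i$ and $j$ in the node to which $\{i,j\}$ belongs.

\subsection{The linearized equations}
Let $\{i,j\}$ belong to a node of size $n$, with cells $I\ni i$ and $J\ni j$. Let $p_i$ be $\frac2n\sum_kz_{ik}$, summed over the $k\notin I$ in the half of $i$. Let $q_i$ be the same expression, summed over the other half. Define
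\[
(\cL\z)_{ij}=\kappa z_{ij}-\kappa'(p_i+p_j)-\kappa''(q_i+q_j)
+\sum_{k\in I\setminus i}\frac{2(z_{ij}-z_{kj})}{x^0_{ik}}+\sum_{k\in J\setminus j}\frac{2(z_{ij}-z_{ik})}{x^0_{jk}},
\]
where $(\kappa,\kappa',\kappa'')=(1,\frac9{10},\frac1{30})$ if $i,j$ lie in the same half, and $(\kappa,\kappa',\kappa'')=(\frac{13}5,\frac3{10},\frac{17}{10})$ otherwise.

\begin{lemma}\label{lem:linear}
We have $\|\z\|\le C\|\cL\z\|$. In particular, $\cL$ is invertible.
\end{lemma}

\begin{proof}
The operator $\cL$ acts separately on the pairs belonging to each node, so we fix a node of size $n$. We may assume that $\z$ is real and $\|\cL\z\|\le1$.

Let $\delta$ be the maximum of $z_{ij}-z_{i'j}$, over $i,i'$ in a common cell $I$ and $j$ outside $I$. Suppose $\delta>0$, and consider $(\cL\z)_{ij}-(\cL\z)_{i'j}$ at a maximizer. The sums over $I$ contribute nonnegatively, because $i$ maximizes and $i'$ minimizes $k\mapsto z_{kj}$ on $I$. So do the sums over $J$, because $z_{ik}-z_{i'k}\le\delta$. Therefore
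\[
n^{-1/4}\ge\bigl(\kappa-\kappa'-(1+\tfrac1n)\kappa''\bigr)\delta\ge\delta/20 .
\]
This bounds the second part of the norm. It also shows that the sums over $I$ and $J$ in $\cL\z$ are $O(1)$.

Let $Z=\max|z_{ij}|$, and write $\approx$ for equality up to $O(n^{1/4}+n^{-4/5}Z)$. We have
\begin{equation}\label{eq:approx}
\kappa z_{ij}\approx\kappa'(p_i+p_j)+\kappa''(q_i+q_j).
\end{equation}
Average over $j\notin I$ in each half. This shows that $\frac1{10}p_i-\frac1{30}q_i$ and $-\frac3{10}p_i+\frac9{10}q_i$ are approximately constant on each half, in the sense of $\approx$. These two linear forms are independent, so the same holds for $p_i$ and $q_i$.

By \eqref{eq:approx}, there are numbers $a_1,a_2,b$ such that $z_{ij}\approx a_\nu$ inside the $\nu$th half and $z_{ij}\approx b$ between the halves. Now \eqref{eq:approx} becomes
\[
\tfrac45a_\nu+\tfrac1{15}b\approx0\quad(\nu=1,2),\qquad \tfrac3{10}(a_1+a_2)+\tfrac45b\approx0 .
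\]
This system is nonsingular. Hence $Z\approx0$, which gives $Z=O(n^{1/4})$ when $n_0$ is large.
\end{proof}

\subsection{Solving the equations}
Let $F_{ij}(\x)$ be the right-hand side of \eqref{eq:flag} minus the left-hand side. In type $\mathrm C$, we first solve \eqref{eq:long} by $y_i=8/(1+\sqrt{1-16\mu_i})$. For $\x=\x^0+\z$ with $\|\z\|<1$, we have $\mu_i=O(1/n_0)$ by \eqref{eq:chain}. So $y_i$ is a bounded holomorphic function of $\z$, and it is a simple root of \eqref{eq:long}.

\begin{lemma}\label{lem:error}
If $\|\z\|<1$, then $\|F(\x^0+\z)-\cL\z\|\le Cn_0^{-1/20}$.
\end{lemma}

\begin{proof}
Let $\{i,j\}$ belong to the node $v$ of size $n$, with cells $I\ni i$ and $J\ni j$. It suffices to show that
\begin{equation}\label{eq:err}
F_{ij}(\x^0+\z)=(\cL\z)_{ij}+c_{IJ}+O(n^{-1/2})+O(n_0^{-3/4}n^{-1/4}),
\end{equation}
where $c_{IJ}=O(n^{1/5})$ depends only on $I$ and $J$. We split the sum over $k$ in \eqref{eq:flag} into three parts.

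\emph{The case $k\in v\setminus(I\cup J)$.} Put $s=5n/9$. Up to interchanging $i$ and $j$, the values of $\tau$ and its derivatives at $\x^0$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
(a;b,c)&\tau&s\,\partial_a\tau&s\,\partial_b\tau&s\,\partial_c\tau\\\hline
(s;s,s)&1&2&-1&-1\\
(s;3s,3s)&1/9&2/9&-1/27&-1/27\\
(3s;s,3s)&5/3&2&-1/3&-17/9
\end{array}
\]
Each half contains $n/2+O(n^{1/5})$ such indices $k$, and the exact numbers depend only on $I$ and $J$. So the constant terms sum to $x^0_{ij}$, up to a contribution to $c_{IJ}$. Since $n/(2s)=9/10$, the linear terms sum to
\[
(\kappa+1)z_{ij}-\kappa'(p_i+p_j)-\kappa''(q_i+q_j)+O(n^{1/5}n^{-3/4}).
\]
The Taylor remainders sum to $O(n\cdot n^{1/2}/n^2)=O(n^{-1/2})$.

\emph{The case $k\in I\setminus i$.} Put $d=x_{ij}-x_{kj}=z_{ij}-z_{kj}$, so that $|d|\le n^{-1/4}$. Then
\[
\tau(x_{ij};x_{ik},x_{jk})=2+\frac{2d}{x_{ik}}-\frac{x_{ik}}{x_{jk}}+\frac{d^2}{x_{ik}x_{jk}} .
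\]
The first term contributes to $c_{IJ}$, and the last two sum to $O(n^{-3/5})$. Replacing $x_{ik}$ by $x^0_{ik}$ in the second term changes its sum by $O(n^{-1/4}\sum_kn_{ik}^{-7/4})$. This is $O(n^{-1/4}n_0^{-3/4})$ by \eqref{eq:chain}. What remains is the sum over $I$ in $\cL\z$. The case $k\in J\setminus j$ is symmetric.

\emph{The case $k\notin v$.} The pairs $\{i,k\}$ and $\{j,k\}$ belong to the same node $w\supsetneq v$, and $i,j$ lie in one cell of $w$. Hence $|x_{ik}-x_{jk}|\le1$ and $\tau=O(n^2/|w|^2)$. Since $|w|\ge n^5$, these terms sum to $O(n^{-3})$.

Finally, by \eqref{eq:R}, the term $R_{ij}$ is a bounded constant depending only on $I$ and $J$, up to an error $O(n^{-3/4})$. In type $\mathrm B$ this uses the convention, which we adopt from now on, that $\{0\}$ is a cell of the node $V$. This proves \eqref{eq:err}.
\end{proof}

\begin{proposition}\label{prop:exist}
For every hierarchy on $V$ there is an Einstein metric on $\G/\T$ that solves \eqref{eq:flag} and satisfies $\|\x-\x^0\|\le\frac12$. It is a nondegenerate solution of the full system of Einstein equations.
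\end{proposition}

\begin{proof}
The map $\Psi(\z)=\z-\cL^{-1}F(\x^0+\z)$ is holomorphic on the open unit ball. For large $n_0$, Lemmas~\ref{lem:linear} and \ref{lem:error} give $\|\Psi\|\le\frac14$ there. Cauchy's estimate then gives $\|D\Psi\|\le\frac12$ on the closed ball of radius $\frac12$. So $\Psi$ has a real fixed point in that ball. The resulting $\x$ is positive, and $DF=\cL(I-D\Psi)$ is invertible at $\x$. This completes the proof in type $\mathrm A$.

In the other types, the full Jacobian commutes with all sign changes of the $\varepsilon_i$. We have shown that it is invertible on their common fixed space. The remaining directions are $\partial/\partial x_{\varepsilon_i+\varepsilon_j}-\partial/\partial x_{\varepsilon_i-\varepsilon_j}$. They transform by distinct nontrivial characters, so they are eigenvectors. The corresponding eigenvalue is
\[
\sum_{k\in[N]\setminus\{i,j\}}\frac{2x_{ij}}{x_{ik}x_{jk}}-1+\eta_{ij}.
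\]
Here $\eta_{ij}$ equals $0$ in type $\mathrm D$, equals $x_{ij}/(x_{i0}x_{j0})$ in type $\mathrm B$, and equals $\sum_{l\in\{i,j\}}(4/y_l-y_l/x_{ij}^2)$ in type $\mathrm C$. In each case $\eta_{ij}\geq0$. By the table above, the sum over $k$ exceeds $\frac32$. Thus the eigenvalue is positive.
\end{proof}

\subsection{Counting}
Let $a(n)$ be the number of isomorphism classes of hierarchies on $n$ points.

\begin{lemma}\label{lem:count}
There is $c>1$ such that $a(n)\ge c^n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n^{1/5}\rfloor$. Every subset of $\{n_0,\dots,m\}$ occurs as the set of sizes of the non-singleton cells, so $a(n)\ge2^{m-n_0}$. Hence there is a large $n_1$ such that
\[
\phi(n):=\frac{\log a(n)-12\log n}{n}>0\qquad\text{for all }n\ge n_1 .
\]

Now let $n\ge n_1^5$, so that $m\ge n_1$ and $n\le m^6$. Put $k=\lfloor(\lfloor n/2\rfloor-1)/m\rfloor$ cells of size $m$ in each half, and fill the rest with singletons. Then $2km\ge n-3m$. Different multisets of hierarchies on these cells give non-isomorphic results, so $a(n)\ge a(m)^{2k}/(2k)!$. Therefore
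\[
\log a(n)\ge2k(\log a(m)-\log n)\ge2km\,\phi(m)+2k\log n\ge(n-3m)\phi(m)+12\log n .
\]
It follows that $(1-\frac2n)\phi(n)\ge(1-\frac2m)\phi(m)$. By induction, $(1-\frac2n)\phi(n)$ is bounded below by its minimum over $n_1\le n<n_1^5$, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A simple group of large rank is classical. Choose one hierarchy on $V$ from each isomorphism class, and take the metric given by Proposition~\ref{prop:exist}.

This metric determines its hierarchy. Indeed, for fixed $i$, distinct values of $x^0_{ij}$ differ by a factor of at least $3$, and $x_{ij}/x^0_{ij}=1+O(n_0^{-3/4})$. Thus
\begin{equation}\label{eq:gap}
\text{either}\quad x_{ik}\le1.01\,x_{ij}\quad\text{or}\quad x_{ik}\ge2.9\,x_{ij}.
\end{equation}
As $j$ varies, the sets $\{i\}\cup\{k:x_{ik}\le1.01\,x_{ij}\}$ are exactly the nodes and halves containing $i$.

In rank at least $5$, automorphisms of the root system act on the $x_{ij}$ by permuting the indices. By Lemma~\ref{lem:isom}, our metrics are pairwise non-isometric. Rescale them to $\lambda=1$ and apply Lemma~\ref{lem:count}.
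\end{proof}

\section{An upper bound for triangular Einstein metrics}\label{sec:upper}

Let $\x$ be a positive triangular solution of \eqref{eq:flag} with $R_{ij}=4$. Setting $x_{ii}=0$ makes $V=[N]$ a metric space, with closed balls $B(i,r)$. By the law of cosines, $\tau(x_{ij};x_{ik},x_{jk})=2-2\cos\gamma$, where $\gamma$ is the angle at $k$ of the Euclidean triangle with these side lengths. In particular, $0\le\tau\le4$ and $x_{ij}\ge4$ for $i\neq j$. We will show that this metric space can be described approximately with $O(N)$ bits.

\subsection{Volume growth and regularity}

\begin{lemma}\label{lem:mass}
Let $i\ne j$ and $r>0$.
\begin{enumerate}
\item If $B(i,r)\neq\{i\}$, then $|B(i,r)|\le2r$.
\item If $r\ge2x_{ij}$, the terms of \eqref{eq:flag} with $x_{ik}>r$ sum to at most $8x_{ij}^2/r$.
\item $|B(i,16x_{ij})|\ge x_{ij}/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cosines of the angles of a triangle sum to at most $\frac32$, so its three values of $\tau$ sum to at least $3$. Averaging \eqref{eq:flag} over the pairs in a set $S$ with $|S|\ge2$ therefore gives $\operatorname{diam}S\ge|S|+2$. This proves (1).

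By (1), we have $\sum_{x_{ik}>r}x_{ik}^{-2}\le4/r$. Each term in (2) is at most $2x_{ij}^2/x_{ik}^2$, which proves (2). Taking $r=16x_{ij}$ in (2) gives $x_{ij}/2\le4|B(i,r)|$, which is (3).
\end{proof}

\begin{lemma}\label{lem:types}
For every $K\ge1$ there is $M$, independent of $N$, $\x$ and $r$, with the following property. Every ball of radius $Kr$ can be partitioned into at most $M$ classes such that
\[
i\sim i',\quad j\sim j',\quad x_{ij}\ge r,\quad x_{i'j'}\ge r\qquad\Longrightarrow\qquad|x_{ij}-x_{i'j'}|\le r .
\]
\end{lemma}

\begin{proof}
For bounded $r$ we can use singletons, by Lemma~\ref{lem:mass}(1). So assume that $r$ is large in terms of the constants chosen below. Put $\xi_{ij}=x_{ij}/r$, and give each point of $V$ mass $1/r$. A ball of radius $Kr$ then has mass at most $2K$.

\emph{Step 1: distances are determined by inner products.} Let $L\ge1$ and $\eta>0$. For small $\delta>0$, choose a Lipschitz function $0\le\chi\le1$ that equals $1$ on $[\delta,1/\delta]$ and is supported in $[\delta/2,2/\delta]$. For $\nu=0,\pm1$, define $a_i^\nu\in L^2(V)$ by $a_i^\nu(k)=\chi(\xi_{ik})\xi_{ik}^\nu$, with $a_i^\nu(i)=0$. The norms of these vectors are bounded in terms of $\delta$. Set
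\[
P_{ij}=\langle a_i^{-1},a_j^{-1}\rangle,\qquad
S_{ij}=\langle a_i^{1},a_j^{-1}\rangle+\langle a_i^{-1},a_j^{1}\rangle-2\langle a_i^0,a_j^0\rangle\ge0 .
\]
Insert the factors $\chi(\xi_{ik})\chi(\xi_{jk})$ into \eqref{eq:flag}. If $\xi_{ij}\in[1/L,L]$, Lemma~\ref{lem:mass} gives
\[
|P_{ij}\xi_{ij}^2-S_{ij}-\xi_{ij}|\le 16\delta+16L^2\delta+4/r .
\]
For $S\geq0$, the function $\xi\mapsto1/\xi+S/\xi^2$ has derivative at most $-L^{-2}$ on $[1/L,L]$. Hence, if $\delta$ and $1/r$ are small in terms of $L$ and $\eta$,
\begin{equation}\label{eq:stable}
|\xi_{ij}-\xi_{i'j'}|\le\eta+L^4\bigl(|P_{ij}-P_{i'j'}|+|S_{ij}-S_{i'j'}|\bigr)
\quad\text{whenever }\xi_{ij},\xi_{i'j'}\in[1/L,L].
\end{equation}

\emph{Step 2: there are boundedly many kinds of rows.} Let $B'$ be a ball of radius $K'r$, and let $\eta'>0$. We claim that $B'$ splits into a number of classes, bounded in terms of $K'$ and $\eta'$, such that the functions $k\mapsto\xi_{ik}$ with $i$ in one class are $\eta'$-close in $L^2(B')$.

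Apply Step 1 with $L\ge2K'$ large and $\eta$ small. The operators $L^2(V)\to L^2(B')$ given by $a\mapsto(\langle a,a_k^\nu\rangle)_k$ have bounded Hilbert--Schmidt norm. They are therefore approximated in norm, to any given accuracy, by operators of bounded rank. So $B'$ splits into boundedly many classes, on each of which the rows $P_{i\,\cdot}$, and likewise the rows $S_{i\,\cdot}$, are as close as we like in $L^2(B')$.

For $i,i'$ in one class, \eqref{eq:stable} applies to $\xi_{ik}$ and $\xi_{i'k}$ for all $k\in B'$ outside a set of mass at most $4/L+2/r$. On that exceptional set, $|\xi_{ik}-\xi_{i'k}|\le2K'$. This proves the claim.

\emph{Step 3: conclusion.} Apply Step 1 with $L=2K$ and $\eta=\frac12$. For $i$ in the given ball, the vectors $a_i^\nu$ are supported in the concentric ball $B'$ of radius $(K+2/\delta)r$. They are obtained by composing $k\mapsto\xi_{ik}$ with fixed Lipschitz functions. Apply Step 2 to $B'$ with $\eta'$ small. Then the last term of \eqref{eq:stable} is at most $\frac12$ whenever $i\sim i'$ and $j\sim j'$.
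\end{proof}

\subsection{Encoding an Einstein metric}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The metrics of Proposition~\ref{prop:exist} are triangular. Indeed, three points in distinct cells of a node have distances nearly proportional to $(1,1,1)$ or $(1,3,3)$. If instead $i,j$ lie in one cell and $k$ in another, then $|x_{ik}-x_{jk}|\le1\le x_{ij}\le x_{ik}$. By \eqref{eq:gap}, two of these metrics can be $\frac12$-close only if their hierarchies are isomorphic. Lemma~\ref{lem:count} gives the lower bound.

For the upper bound, fix $K\ge20+24/\epsilon$. Below, ``bounded'' and $O(\cdot)$ refer to constants depending only on $K$. We assign to each triangular solution a code of $O(N)$ bits, and show that solutions with the same code are $\epsilon$-close.

\emph{A tree of nets.} Let $r_s=2^s/K$ and $Z_0=V$. Let $Z_{s+1}$ be a maximal subset of $Z_s$ with mutual distances at least $r_{s+1}$. Give each $p\in Z_s$ a nearest point of $Z_{s+1}$ as its parent. This defines a tree with vertices $(p,s)$, rooted at the first level with $|Z_s|=1$. Each point of $V$ is within $2r_s$ of its ancestor at level $s$.

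Call $(p,s)$ \emph{active} if another point of $Z_s$ lies within $Kr_s$ of $p$. An inactive vertex has no siblings, so it lies in $Z_{s+1}$. Fix an integer $g$ with $2^g>20K$. Active points of $Z_s$ that lie in $Z_{s+g}$ have distinct neighbors in $Z_s\setminus Z_{s+g}$. So level $s$ has at most $2(|Z_s|-|Z_{s+g}|)$ active vertices, and there are at most $2gN$ in total.

\emph{Encoding the tree.} Keep only the active vertices and their parents. These include the root and all branch points. They form a rooted tree with $O(N)$ vertices, which we record with $O(N)$ bits, marking the active vertices. The full tree is determined once we know the levels of the inactive kept vertices.

If such a vertex $(p,s)$ has a kept ancestor within $g$ levels, record the difference of levels. Otherwise $p\in Z_{s+g}$, and we record $s$ in unary. In that case Lemma~\ref{lem:mass}(3), applied to an active child, gives $|B(p,9Kr_s)|\ge r_s/16$. For fixed $s$ these balls are disjoint, so there are at most $16KN2^{-s}$ such vertices. The unary entries therefore have total length $O(N)$.

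\emph{Labels.} Fix a level $s$ and write $r=r_s$. Choose a maximal $33Kr$-separated set $Y$ of active points. The balls $B(y,16Kr)$ with $y\in Y$ are disjoint, and each has at least $r/8$ points. By Lemma~\ref{lem:mass}(1), each $y\in Y$ has boundedly many points of $Y$ within distance $132Kr$. So we can color $Y$ with boundedly many colors such that points within this distance get different colors.

Apply Lemma~\ref{lem:types} to each ball $B(y,66Kr)$. Form a table that lists, for each pair of classes, the number $\lfloor x_{ij}/r\rfloor$ for one pair of representatives with $x_{ij}\ge r$, if there is one. The label of an active point $p$ contains the following data:
\begin{itemize}
\item for each $y\in Y$ with $p\in B(y,66Kr)$, the color of $y$, its table, and the class of $p$;
\item the color of one $y\in Y$ within $33Kr$ of $p$.
\end{itemize}
Labels have bounded length, so the labeled tree takes $O(N)$ bits.

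Suppose that $p\ne p'\in Z_s$ and $x_{pp'}\le Kr$. Then both points are active, both lie in the ball $B(y,66Kr)$ singled out by the label of $p$, and its color identifies it in the label of $p'$. So the two labels determine $x_{pp'}$ up to an error of $2r$.

\emph{Decoding.} Let $\x$ and $\x'$ have the same code, and identify their labeled trees. We claim that if two vertices at level $s$ have $\x$-distance at most $(K-16)r_s$, then their $\x$-distance and $\x'$-distance differ by at most $4r_s$.

We argue by downward induction on $s$. The parents of the two vertices have $\x$-distance at most $(K-12)r_s\le(K-16)r_{s+1}$. By induction, the two distances between the parents differ by at most $8r_s$. Hence the two distances between the vertices differ by at most $16r_s$. Both are therefore at most $Kr_s$, and the labels give the claim.

Finally, given $i\ne j$, let $s$ be minimal with $x_{ij}\le(K-20)r_s$. Since $x_{ij}\ge4$, we have $s\ge1$. Applying the claim to the ancestors of $i$ and $j$ in $Z_s$ gives
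\[
|x_{ij}-x'_{ij}|\le12r_s\le\frac{24}{K-20}\,x_{ij}\le\epsilon\,x_{ij}.
\]
By symmetry, $\x$ and $\x'$ are $\epsilon$-close.
\end{proof}

\end{document}
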